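# The M-5-brane from the M-theory current algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the absence of Kaluza–Klein charges, the M-5-brane is shown to account for every set of charges preserving 1/2 of D=11 supersymmetry. The only assumption is that the algebra of supersymmetry currents is Lorentz covariant and positive in every frame; no brane action is used. More generally, a non-zero positive current that preserves at least 11 of the 32 supersymmetries preserves exactly 16. It is then the current of a wave, an M-2-brane, or an M-5-brane with constant flux, and the non-linear self-duality of the flux is a consequence. In particular, the 3/4 supersymmetric charges allowed by the M-theory superalgebra cannot be realised. The same assumption gives energy bounds stronger than the BPS bound.

## 1 Introduction

The 32 supercharges of eleven-dimensional supersymmetry obey [1]

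$$
\{Q,Q\}=C\Big(P^m\Gamma_m+\tfrac12 Z^{mn}\Gamma_{mn}+\tfrac1{5!}Y^{m_1\dots m_5}\Gamma_{m_1\dots m_5}\Big). \tag{1}
$$

Here $m=0,1,\dots,9,\sharp$, the metric is mostly plus, the Dirac matrices are real, and $C=\Gamma^0$. The time components of $Z$ and $Y$ are Kaluza–Klein (KK) charges, and we set them to zero until the last section. The number $N$ of preserved supersymmetries is the dimension of the kernel of (1).

Sorokin and Townsend [2] showed that the Noether charges of the M-5-brane include both $Z$ and $Y$. Up to a rotation and a transverse boost, a planar fivebrane with constant flux has

$$
Y^{12345}=\sigma,\quad Z^{12}=\zeta_1,\quad Z^{34}=\zeta_2,\quad P^5=\frac{\zeta_1\zeta_2}{\sigma},\quad P^0=\frac{\sqrt{(\sigma^2+\zeta_1^2)(\sigma^2+\zeta_2^2)}}{\sigma}, \tag{2}
$$

and $N=16$. They argued that there are no other 1/2 supersymmetric bound states of M-branes. Their search had produced only one further solution, which they discarded because it is dual to a D-0-brane and a D-6-brane, and these repel.

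The algebra (1) in fact has many further solutions [3], and even allows $N>16$ [4]. Three examples are:

- **(a)** $Z^{\sharp9}$ and $Y^{12345}$ non-zero, with $P^0=\sqrt{Z^2+Y^2}$. This is the solution discarded in [2], and has $N=16$.
- **(b)** $Y^{\sharp1234}$, $Y^{\sharp1256}$, $Y^{\sharp3456}$ and $P^\sharp$ all of magnitude $q$, with $P^0=2q$. For one choice of the sign of $P^\sharp$ this has $N=16$.
- **(c)** $Y^{12345}$, $Y^{16789}$ and $Z^{\sharp1}$ all of magnitude $q$, with $P^0=q$. For one choice of the sign of $Z$ this has $N=24$.

The last is due to Gauntlett and Hull [4], who asked whether such states exist and, if not, why not.

We shall settle all such cases together by using the currents as well as the charges. The matrix (1) is the time component of

$$
J^m=C\Big(T^{mn}\Gamma_n+\tfrac12 Z^{mnp}\Gamma_{np}+\tfrac1{5!}Y^{mn_1\dots n_5}\Gamma_{n_1\dots n_5}\Big), \tag{3}
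$$

where $T$ is the symmetric stress tensor and $Z^{mnp}$, $Y^{m_1\dots m_6}$ are the totally antisymmetric brane currents. We take (3) to be integrated over a time slice, or to be the density of a homogeneous state. Thus $P^m=T^{0m}$, $Z^{mn}=Z^{0mn}$, and similarly for $Y$. We call the current *positive* if

$$
n_mJ^m\ge0\qquad\text{whenever}\qquad n_0\ge|\vec n|. \tag{4}
$$

This is our one assumption. For a homogeneous state it says that $\{Q,Q\}\ge0$ for every inertial observer. It holds pointwise for M-2-branes and M-5-branes, and it is preserved by sums and integrals.

Write $V^\pm=V^0\pm V^\sharp$ for any vector index. Our result is the following.

*A non-zero positive current with $N\ge11$ has $N=16$. After a Lorentz transformation, its non-zero components take one of three forms.*

*(i) A wave: $T^{++}>0$.*

*(ii) A static mixed brane: with $\sigma\ge0$ and $a=\sqrt{\zeta^2+\sigma^2}$,*

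$$
\begin{gathered}
T^{00}=-T^{\sharp\sharp}=-T^{99}=a,\qquad T^{66}=T^{77}=T^{88}=-\sigma^2/a,\\
Z^{0\sharp9}=\zeta,\qquad Z^{678}=\zeta\sigma/a,\qquad Y^{0\sharp9678}=\sigma .
\end{gathered}\tag{5}
$$

*(iii) A fivebrane with null flux: the sum of (5) at $\zeta=0$ and*

$$
Z^{+67}=-Z^{+89}=h,\qquad T^{++}=h^2/\sigma. \tag{6}
$$

*The charges are therefore those of a wave or a membrane, or are given by (2), up to a rotation and a transverse boost. The same conclusions hold for $N\ge9$ if $T^{mn}n_mn_n=0$ for some non-zero null $n$.*

This proves the completeness claim of [2] for any system obeying (4), whether or not it is described by the M-5-brane action. The expression for $Z^{678}$ in (5) is the non-linear self-duality relation of the worldvolume 3-form, obtained here from the algebra.

Brane currents in supersymmetry algebras are discussed generally in [5], and the Hamiltonian and stress tensor of the M-5-brane in [6]. Condition (4) is an analogue of the local mass–charge inequality of Gibbons and Hull [7]. Positivity of the M-2-brane and M-5-brane sources was used in [8] to study the stability of vacua. Conditions for 1/2 supersymmetry that go beyond (1) are known from U-duality and the supergravity of toroidal compactifications [9], and 3/4 supersymmetry was excluded for the Wess–Zumino model in [10]. As far as we know, the consequences of (4) alone have not been classified before.

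## 2 Light-cone preliminaries

Let $\gamma_1,\dots,\gamma_9$ be real symmetric $16\times16$ Dirac matrices. We identify a form on $\mathbb R^9$ with the corresponding antisymmetrized product of these matrices, and write $\gamma_v=v^i\gamma_i$. Forms of degree 0, 1, 4, 5 are symmetric, and those of degree 2, 3, 6, 7 are antisymmetric. Degrees $k$ and $9-k$ are related by duality; otherwise different degrees are orthogonal with respect to the trace.

We shall need the standard Fierz identity, which states that for a unit spinor $\epsilon\in\mathbb R^{16}$

$$
x^i(\epsilon)=\epsilon^T\gamma_i\epsilon\quad\text{is a unit vector, and}\quad\gamma_x\epsilon=\epsilon. \tag{7}
$$

A D=11 spinor is a pair $(\epsilon_1,\epsilon_2)$, and we choose

$$
C=\Gamma^0=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\Gamma_\sharp=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Gamma_i=\begin{pmatrix}-\gamma_i&0\\0&\gamma_i\end{pmatrix}.
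$$

The components of the current that are invariant under boosts in the $\sharp$-direction are

$$
a=\tfrac12(T^{00}-T^{\sharp\sharp}),\qquad p^{ij}=-T^{ij},\qquad z^i=Z^{0\sharp i},\qquad y^{ijkl}=Y^{0\sharp ijkl},
$$

together with the parts $Z_3$ and $Y_6$ of the brane currents that lie in $\mathbb R^9$. Substitution in (3) gives

$$
J^+=\begin{pmatrix}T^{++}&M\\M^T&2D_2\end{pmatrix},\qquad
J^-=\begin{pmatrix}2D_1&M'\\M'^T&T^{--}\end{pmatrix},\qquad
v_iJ^i=\begin{pmatrix}G_v&R_v\\R_v^T&G'_v\end{pmatrix}, \tag{8}
$$

where

$$
D_1=a-z+y,\qquad D_2=a-z-y,\qquad R_v=-\gamma_{pv}+z\cdot v+i_v(y+Z_3+Y_6). \tag{9}
$$

The matrix $M$ is the sum of the 1-form $w^i=T^{+i}$, the 2-form $Z^{+ij}$ and the 5-form $Y^{+i_1\dots i_5}$. The matrix $M'$ is defined likewise with $-$ in place of $+$. Finally,

$$
G_v=2\,w\cdot v-\tfrac12\big(M\gamma_v+\gamma_vM^T\big), \tag{10}
$$

and $G'_v$ is linear in $M'$. In this notation (4) reads

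$$
\alpha J^++\beta J^-+v_iJ^i\ge0\qquad\text{for}\qquad\alpha,\beta\ge0,\quad4\alpha\beta\ge|v|^2. \tag{11}
$$

A positive semi-definite matrix annihilates every vector on which its quadratic form vanishes. Since $J^0$ corresponds to an interior point of the cone (11), the space $U=\ker J^0$ is annihilated by every $J^m$.

We now show that if $N=\dim U\ge11$ there is a frame in which

$$
T^{--}=0. \tag{12}
$$

For each unit vector $u\in\mathbb R^{10}$, let $\Sigma_u^\pm$ be the two 16-dimensional eigenspaces of $u^mC\Gamma_m$. Suppose that $U\cap\Sigma^-_u=0$ for all $u$. Orthogonal projection of $U$ then gives $N$ everywhere independent sections of the bundle $\Sigma^+$ over $S^9$. Their complement has rank at most 5. Since $\pi_8(SO(5))=\pi_8(Sp(2))=0$ [11], every rank 5 bundle over $S^9$ is trivial, and hence so is $\Sigma^+$.

On the equator $u=x\in S^8$, however, the fibre of $\Sigma^+$ is $\{(\eta,\gamma_x\eta)\}$. The clutching function is therefore $x\mapsto\gamma_x$. By the Atiyah–Bott–Shapiro construction [12], this represents the non-zero element of $\pi_8(O)=\mathbb Z_2$, a contradiction.

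So $U$ meets some $\Sigma^-_u$. Rotating $u$ to the $\sharp$-direction, we obtain a non-zero spinor $(0,\epsilon_2)\in U$. As it is annihilated by $J^-$, equation (12) follows.

This is the only use we make of $N\ge11$. From here to the end of section 4 we assume only (12) and $N\ge9$.

Positivity of $J^-$ and (12) give $M'=0$, and so $G'_v=0$. In (11), take $|v|=1$, $\alpha=\delta^2/2$ and $\beta=1/(2\delta^2)$, and multiply on both sides by $\mathrm{diag}(\delta,\delta^{-1})$. The result is

$$
\begin{pmatrix}D_1+\delta^2G_v+\frac12\delta^4T^{++}&R_v+\frac12\delta^2M\\ R_v^T+\frac12\delta^2M^T&D_2\end{pmatrix}\ge0. \tag{13}
$$

The limit $\delta\to0$ gives

$$
H_v\equiv\begin{pmatrix}D_1&R_v\\R_v^T&D_2\end{pmatrix}\ge0\qquad(|v|=1). \tag{14}
$$

Set $V_1=\ker D_1$ and $V_2=\ker D_2$, with dimensions $m_1$ and $m_2$. Then (14) implies $R_vV_2=0$ and $R_v^TV_1=0$. The terms of order $\delta^2$ in (13), taken for both $v$ and $-v$, imply

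$$
\epsilon^TG_v\epsilon=0\qquad(\epsilon\in V_1). \tag{15}
$$

Any $(\epsilon_1,\epsilon_2)\in U$ has $\epsilon_1\in V_1$, and if $\epsilon_1=0$ then $\epsilon_2\in V_2$. Hence

$$
m_1+m_2\ge N\ge9. \tag{16}
$$

## 3 Boost-invariant currents

We now solve (14) and (16). If $a=0$, then $D_1$ and $D_2$ are positive and traceless, so they vanish. Positivity then forces $R_v=0$ and $M=0$, which leaves the wave (i). We therefore take $a>0$.

Reversing the signs of $y$ and $Z_3$ exchanges $D_1$ with $D_2$ and $R_v$ with $R_v^T$. In this section we may thus suppose that $m_2\ge5$.

For a unit vector $v$, define

$$
y_v=v\wedge i_vy=\tfrac12(y-\gamma_vy\gamma_v).
$$

The terms of $\gamma_vR_v$ containing $Z_3$ and $Y_6$ are antisymmetric, so

$$
\gamma_vR_v+R_v^T\gamma_v=2\big[-p(v,v)+(z\cdot v)\gamma_v+y_v\big]. \tag{17}
$$

Combining this with (9), we find

$$
\gamma_vD_1\gamma_v+D_2+\gamma_vR_v+R_v^T\gamma_v=2\big[a-p(v,v)\big]. \tag{18}
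$$

Evaluate (18) on a unit spinor $\epsilon\in V_2$ and polarize in $v$. For arbitrary vectors $v,v'$ this gives

$$
(\gamma_v\epsilon)^TD_1(\gamma_{v'}\epsilon)=2\big[a\,v\cdot v'-p(v,v')\big]. \tag{19}
$$

In particular $a-p\ge0$.

Two further identities follow from (19). First take $v=x(\epsilon)$, and use (7) together with $D_1\epsilon=2(a-z)\epsilon$. Then take instead the trace of (19), using $\sum_i\gamma_iD_1\gamma_i=9a+7z+y$. The results are

$$
p\,x(\epsilon)=z,\qquad\operatorname{tr}p=4a-3\,z\cdot x(\epsilon). \tag{20}
$$

If $m_2\ge9$, then $V_2$ meets the $+1$ eigenspace of every $\gamma_x$, so $x(\epsilon)$ takes every value in $S^8$. By (20) we would have $p=0$, $z=0$ and $a=0$. Hence $5\le m_2\le8$.

Next we show that $a$ is an eigenvalue of $p$. Otherwise $a-p$ is positive definite, and by (19) the bilinear map

$$
\mathbb R^9\times V_2\to\mathbb R^{16}/V_1,\qquad(v,\epsilon)\mapsto\gamma_v\epsilon,
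$$

has no zero divisors. By (16) its target embeds in $\mathbb R^n$ with $n=7+m_2$. The Hopf–Stiefel theorem [13] states that a bilinear map $\mathbb R^r\times\mathbb R^s\to\mathbb R^n$ without zero divisors can exist only if $\binom nk$ is even for all $n-s<k<r$. Here this requires $\binom n8$ to be even, but it is odd for $12\le n\le15$.

We may therefore choose axes such that $pe_9=ae_9$. By (18), the quadratic form $H_{e_9}$ vanishes on all vectors $(\gamma_9\eta,\eta)$, so $R_{e_9}=-D_1\gamma_9$. The 2-form and 5-form parts of this equation are

$$
i_{e_9}Z_3=z\wedge e_9,\qquad i_{e_9}Y_6=-y\wedge e_9.
$$

In each case the left side does not contain $e_9$ and the right side does, so both vanish. Thus $z=\zeta e_9$, the form $y$ is divisible by $e_9$, and $Z_3$ and $Y_6$ lie in the orthogonal $\mathbb R^8$.

In a basis in which $\gamma_9$ is diagonal we now have

$$
z+y=\begin{pmatrix}\zeta&F\\F^T&-\zeta\end{pmatrix}
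$$

for some $8\times8$ matrix $F$. Let $\sigma=\|F\|$ be its operator norm. Since the largest eigenvalue of $z+y$ is $a$, we have $a=\sqrt{\zeta^2+\sigma^2}$. From (17) we also have

$$
p(v,v)=\epsilon^Ty_v\epsilon\qquad(v\in\mathbb R^8,\ \epsilon\in V_2,\ |v|=|\epsilon|=1). \tag{21}
$$

If $\sigma=0$, it follows that $y=0$ and that $p$ vanishes on $\mathbb R^8$.

Suppose then that $\sigma>0$. The unit spinors of $V_2$ are

$$
\epsilon=(u\cos\theta,\;u'\sin\theta),\qquad u'=F^Tu/\sigma,\qquad\cos2\theta=\zeta/a,\quad\sin2\theta=\sigma/a,
$$

where $u$ runs over the unit sphere of the $m_2$-dimensional space $\ker(FF^T-\sigma^2)$. Writing $g_v$ for the off-diagonal block of $\gamma_v$, we have

$$
x(\epsilon)=e_9\cos2\theta+x'(u)\sin2\theta,\qquad x'(u)\cdot v=u^Tg_vu'.
$$

Thus $x'$ is a quadratic map from $S^{m_2-1}$ to $S^7$, and $p\,x'(u)=0$ by (20).

This map is not constant. If it were always equal to $e$, the $8\times8$ matrix $g_eF^T$, which has norm $\sigma$, would have expectation value $\sigma$ in five orthonormal vectors. Its trace would then be at least $5\sigma-3\sigma>0$. But its trace is $\frac12\operatorname{tr}[(1+\gamma_9)\gamma_ey]=0$.

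A theorem of Wood [14] states that every polynomial map $S^n\to S^{n-1}$ is constant when $n$ is a power of 2. Apply it with $n=4$, on a great 4-sphere through two points with different images. It shows that the values of $x'$ span at least five dimensions. The restriction of $p$ to $\mathbb R^8$ therefore has rank at most 3, and by (20) its trace is $3\sigma^2/a$.

On the other hand, the off-diagonal block $F_v$ of $y_v$ has norm at most $\sigma$. So (21) gives

$$
p(v,v)=\frac{\sigma}{a}\,u^TF_vu'\le\frac{\sigma^2}{a}. \tag{22}
$$

It follows that $p=\sigma^2/a$ on a 3-plane, which we take to be spanned by $e_6,e_7,e_8$, and that $p$ vanishes on $e_1,\dots,e_5$.

For $v$ in this 3-plane, equality in (22) means that $y_v=y$ on

$$
E=\ker(y^2-\sigma^2),\qquad\dim E=2m_2\ge10.
$$

Equivalently, $y\gamma_v=-\gamma_vy$ on $E$, so $\gamma_v$ preserves $E$. So does $\gamma_9$. The matrices $\gamma_6,\dots,\gamma_9$ generate the algebra of $2\times2$ quaternionic matrices, whose real modules have dimension divisible by 8. Hence $E=\mathbb R^{16}$. Then $y=y_v$ for $v=e_6,e_7,e_8$, and after a rotation

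$$
y=\sigma\gamma_{9678}.
$$

For any $\sigma\ge0$ we have now found that $(z\pm y)^2=a^2$. Thus $m_1=m_2=8$, and $D_1/2a$ and $D_2/2a$ are orthogonal projectors.

It remains to find $Z_3$ and $Y_6$. For a unit vector $v\in\ker p$, the matrix $R_v=i_v(Z_3+Y_6)$ commutes with $\gamma_v\gamma_9$. The latter anticommutes with $z+y$, and so maps $V_2$ onto $V_2^\perp$. Since $R_vV_2=0$, we get $R_v=0$. Consequently $Y_6=0$ and $Z_3=\xi\gamma_{678}$, with $\xi=0$ if $\sigma=0$. For $\sigma>0$ and $\epsilon\in V_2$,

$$
0=\gamma_6R_{e_6}\epsilon=\Big(-\frac{\sigma^2}a+y+\frac\xi\sigma\gamma_9y\Big)\epsilon=\Big(\frac\xi\sigma-\frac\zeta a\Big)(a\gamma_9-\zeta)\epsilon. \tag{23}
$$

Since $|\zeta|<a$, this gives $\xi=\zeta\sigma/a$. We conclude that the boost-invariant part of the current is precisely (5).

## 4 M-5-brane currents

We still have to determine $M$ and $T^{++}$. Positivity of $J^+$ gives

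$$
MV_2=0,\qquad\|M\|^2\le4aT^{++}.
$$

Let $M_1:V_2^\perp\to V_1$ be $M$ followed by orthogonal projection onto $V_1$. Since $N>8$, some $(\epsilon_1,\epsilon_2)\in U$ has $\epsilon_1\ne0$. Eliminating $\epsilon_2$ from $J^+\epsilon=0$, we find $|M^T\epsilon_1|^2=4aT^{++}|\epsilon_1|^2$. As $\epsilon_1\in V_1$, it follows that

$$
\|M_1\|^2=\|M\|^2=4aT^{++}. \tag{24}
$$

The null rotation

$$
x^i\to x^i+b^ix^-,\qquad x^+\to x^++2\,b\cdot x+|b|^2x^-,\qquad x^-\to x^-
$$

preserves (12) and leaves the boost-invariant components unchanged. It shifts $w$ by $2(a-p)b$, so we may arrange that $w$ is orthogonal to the range of $a-p$. By (5), this range has dimension $r=8$ if $\zeta\ne0$, and $r=5$ if $\zeta=0$.

For $v$ in this range, let $L_v:V_1\to V_2^\perp$ be $\gamma_v$ followed by orthogonal projection. Evaluating (18) on $\gamma_v\epsilon$, with $\epsilon\in V_1$, gives

$$
|L_v\epsilon|^2=\big[\,|v|^2-p(v,v)/a\,\big]\,|\epsilon|^2.
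$$

A basis of the range that is orthonormal for $1-p/a$ therefore yields maps $L_1,\dots,L_r$ between 8-dimensional spaces, with

$$
L_j^TL_k+L_k^TL_j=2\delta_{jk}.
$$

The $r-1$ matrices $I_k=L_1^TL_k$, $k\ge2$, are then anticommuting orthogonal complex structures on $V_1$.

By (10) and (15), each $M_1L_k$ is antisymmetric. Set $X=M_1L_1$, so that $M_1L_k=XI_k$. We learn that $X$ is antisymmetric and anticommutes with every $I_k$.

If $r=8$, the product of the seven $I_k$ is $\pm1$ on $\mathbb R^8$. Since $X$ anticommutes with this product, $X=0$. By (24), $M$ and $T^{++}$ vanish, and we have case (ii).

If $r=5$, the matrix $XI_2I_3I_4I_5$ is antisymmetric and commutes with all four $I_k$. Their commutant on $\mathbb R^8$ is the algebra of quaternions, so $M_1$ lies in a space of dimension 3.

We can identify this space. As $\zeta=0$, we have $V_2^\perp=V_1$. The 2-forms $A$ in the 6789-plane that annihilate $V_2$ form a 3-dimensional space. They preserve $V_1$, and $A\gamma_v$ is antisymmetric for $v=e_1,\dots,e_5$. So they satisfy all the conditions on $M_1$, and $M_1=A$ for one of them. After a rotation,

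$$
A=h(\gamma_{67}-\gamma_{89}).
$$

This multiplies the length of every vector of $V_1$ by $2|h|$. By (24), $M$ can then have no component mapping into $V_1^\perp$. Hence $M=A$ and $T^{++}=h^2/\sigma$, which is case (iii).

All three currents do have $N=16$. For (i) this is immediate. For (ii), the calculations of section 3 show that $U=V_1\oplus V_2$. For (iii), $U$ consists of the spinors with

$$
\epsilon_1\in V_1,\qquad\epsilon_2\in\frac{1}{4\sigma}A\epsilon_1+V_2.
$$

To check this, note that $R_v=-\gamma_vD_2$ and $G_v\epsilon_1=\frac12\gamma_vA\epsilon_1$ for $v$ in the 6789-plane, while $R_v$ and $G_v$ vanish for $v$ orthogonal to it.

All three currents are also positive. In each case $T^{mn}n_mn_n>0$ for a dense set of null $n$. For such $n$, the block form (8) shows that $n_mJ^m$ is positive definite on a 16-dimensional subspace. It also annihilates the 16-dimensional space $U$, so it is positive semi-definite. Continuity and convexity then give (4).

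Finally we compare with (2). For $\sigma=0$, (5) is the current of a membrane. For $\sigma>0$, the tensors $T$, $Z$ and $Y$ are all tangent to a single 6-plane. Take first an observer whose time axis lies in this plane, and relabel its spatial directions as $1,\dots,5$. After a rotation, $J^0=P^0+K$ with

$$
K=C\big(P^i\Gamma_i+\zeta_1\Gamma_{12}+\zeta_2\Gamma_{34}+\sigma\Gamma_{12345}\big).
$$

The matrix $K$ anticommutes with $C\Gamma_6$, so its spectrum is symmetric about zero. Thus $N=16$ implies $K^2=(P^0)^2$. The 4-form part of this equation gives $\sigma P=\zeta_1\zeta_2\,e_5$, and its scalar part gives the value of $P^0$ in (2).

For any other observer, $n_mJ^m$ depends only on the part of $n$ tangent to the 6-plane. The charges are therefore those just found, rescaled and boosted in a transverse direction.

Conversely, every set of charges (2) occurs. Boosting (5) along $e_8$ with rapidity $\varphi$ gives

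$$
\zeta_1=\zeta\cosh\varphi,\qquad\zeta_2=\frac{\zeta\sigma}{a}\sinh\varphi,
$$

which covers all $|\zeta_2|<|\zeta_1|$, and (iii) covers $|\zeta_1|=|\zeta_2|$. This completes the proof of the result stated in the introduction.

## 5 Energy bounds

We have shown that the charges (a), (b) and (c) cannot saturate the BPS bound. We can also bound the amount by which they miss it. Return to (8) for an arbitrary positive current, without assuming (12), and note that

$$
T^{\pm\pm}=2\,(P^0\pm P^\sharp-a).
$$

The matrices $z$, $y$ and $M+M'$ depend only on the charges. Positivity of the four diagonal blocks of $J^\pm$ gives, on eliminating $a$,

$$
P^0\ge|P^\sharp|+\max_\pm\lambda_{\max}(z\pm y), \tag{25}
$$

where $\lambda_{\max}$ denotes the largest eigenvalue.

For three fivebranes oriented as in (b), with arbitrary charges $q_1,q_2,q_3$, the three terms of $y$ commute and their product is a multiple of the identity. So (25) becomes

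$$
P^0\ge|P^\sharp|+|q_1|+|q_2|+|q_3| \tag{26}
$$

for *either* sign of the momentum. In example (b) this is $4q$, twice the BPS bound. The right side of (26) is the familiar mass of the extremal four-charge black hole, which takes this form on the non-BPS branch as well [15].

For (a), let $g=\gamma_{12345}$. Evaluate $J^+$ on $(-g\eta,\eta)$ and $J^-$ on $(\eta,-g\eta)$, and average over an orthonormal basis of spinors with $\gamma_9\eta=\eta$. The matrix $\gamma_9g$ is dual to a 3-form, and neither $M$ nor $M'$ has a 3-form part. The two averages therefore give

$$
T^{\pm\pm}+2(a-Z^{\sharp9})-2Y^{\pm12345}\ge0.
$$

Adding these, and allowing the replacements $g\to-g$ and $\gamma_9\to-\gamma_9$, we obtain

$$
P^0\ge|Z^{\sharp9}|+|Y^{12345}|. \tag{27}
$$

A membrane and a fivebrane with no common direction thus have no binding energy. This replaces the argument from D-brane forces used in [2]. Both (26) and (27) are sharp, since they are attained by sums of the currents of the separate constituents.

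For (c), we have $y=0$, and $z=\pm q\gamma_1$ commutes with $\frac12(M+M')$. For the sign that allows $N=24$, there is a unit spinor $\eta$ with

$$
z\eta=-q\eta,\qquad\tfrac12(M+M')\eta=2q\eta.
$$

Evaluating $J^+$ on $(-2\eta,\eta)$ and $J^-$ on $(\eta,-2\eta)$, and adding, gives $4P^0\ge3(a+q)$. Since $D_1\ge0$ requires $a\ge q$,

$$
P^0\ge\tfrac32\,q. \tag{28}
$$

We do not claim that this last bound is sharp. It does show that, as long as (4) holds, the tachyon condensation considered in [4] cannot lower the energy to $q$.

## 6 Comments

The algebra (1) tests positivity for one observer only. We have found that once the test is applied to all observers, the 1/2 supersymmetric solutions are exactly the waves, the membranes and the mixed branes of [2]. The same criterion could be applied to the projectors used in studies of local supersymmetry enhancement [16], which are built from time components alone.

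Our result is incomplete for $N=9$ and $N=10$. We have excluded these values when the stress tensor saturates the null energy condition, but not when it obeys that condition strictly. The topological argument of section 2 cannot close this gap. The chiral spinor representation of $Spin(10)$ contains a subspace $\mathbb C^5$ of pure spinors, on which every $\epsilon^TC\Gamma_m\epsilon$ with $m\ne0$ vanishes. This subspace has real dimension 10 and meets no $\Sigma_u^-$. No gap can extend down to $N=8$, which is realised by ordinary brane intersections.

The exclusion of $N>16$ survives the inclusion of KK charges, if they are supplied by adding to (3) the terms

$$
C\big(\Gamma^m{}_nW^n+\tfrac1{4!}\Gamma^m{}_{n_1\dots n_4}X^{n_1\dots n_4}\big).
$$

These are dual to a 10-form and a 7-form current, and $J^0$ is now an arbitrary symmetric matrix. The new terms add a scalar and a 3-form to $M'$, but leave the lower right block of $J^-$ equal to $T^{--}$. If $N>16$, a dimension count like that in the homogeneity theorem [17] shows that $U$ meets every $\Sigma^-_u$. Then $T^{--}$ and $M'$ vanish in every frame. Hence $Z$, $Y$, $W$ and $X$ vanish, and $T$ is proportional to the metric. So $J^0$ is a multiple of the identity, and must be zero. We have not attempted to classify the currents with $N=16$ in this larger setting.

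Finally, (4) is a hypothesis about currents in flat spacetime. Our conclusions do not apply to curved supergravity backgrounds, which can have more than 16 Killing spinors, or to sources of negative tension.

## References

1. J.W. van Holten and A. Van Proeyen, J. Phys. A15 (1982) 3763; P.K. Townsend, *p-brane democracy*, hep-th/9507048.
2. D. Sorokin and P.K. Townsend, *M-theory superalgebra from the M-5-brane*, hep-th/9708003.
3. J. Molins and J. Simón, *BPS states and automorphisms*, hep-th/0007253.
4. J.P. Gauntlett and C.M. Hull, *BPS states with extra supersymmetry*, hep-th/9909098.
5. T.T. Dumitrescu and N. Seiberg, *Supercurrents and brane currents in diverse dimensions*, arXiv:1106.0031.
6. E. Bergshoeff, D. Sorokin and P.K. Townsend, *The M5-brane Hamiltonian*, hep-th/9805065; O. Bärwald, N.D. Lambert and P.C. West, *On the energy momentum tensor of the M-theory fivebrane*, hep-th/9904097.
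7. G.W. Gibbons and C.M. Hull, Phys. Lett. 109B (1982) 190.
8. S. Giri, L. Martucci and A. Tomasiello, *On the stability of string theory vacua*, arXiv:2112.10795.
9. S. Ferrara and J. Maldacena, *Branes, central charges and U-duality invariant BPS conditions*, hep-th/9706097; N.A. Obers and B. Pioline, *U-duality and M-theory*, hep-th/9809039.
10. J.P. Gauntlett, G.W. Gibbons, C.M. Hull and P.K. Townsend, *BPS states of D=4 N=1 supersymmetry*, hep-th/0001024.
11. M. Mimura and H. Toda, *Homotopy groups of SU(3), SU(4) and Sp(2)*, J. Math. Kyoto Univ. 3 (1964) 217.
12. M.F. Atiyah, R. Bott and A. Shapiro, *Clifford modules*, Topology 3, Suppl. 1 (1964) 3.
13. E. Stiefel, Comment. Math. Helv. 13 (1941) 201; H. Hopf, *ibid.* 219.
14. R. Wood, *Polynomial maps from spheres to spheres*, Invent. Math. 5 (1968) 163.
15. E.G. Gimon, F. Larsen and J. Simón, *Black holes in supergravity: the non-BPS branch*, arXiv:0710.4967.
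16. Y. Li, *Local supersymmetries and three-charge black holes*, arXiv:2305.03747; B. Eckardt and Y. Li, *The 1/4-BPS building blocks of brane interactions*, arXiv:2312.13269.
17. J. Figueroa-O'Farrill and N. Hustler, *The homogeneity theorem for supergravity backgrounds*, arXiv:1208.0553.
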